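# A Threshold of ln ln n for Covering MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *cover problem* asks for a scheduler that visits every target state of a Markov decision process (MDP) in minimal expected time. It combines the asymmetric travelling salesman problem with the cover time of a Markov chain, each of which can be approximated within a constant factor. We show that their combination cannot, unless P = NP. For every $\varepsilon>0$, approximating the optimum within $(1-\varepsilon)\ln\ln n$ is NP-hard, where $n$ is the number of states. This holds already for episodic MDPs with two decisions per episode. Conversely, if each episode can visit at most one target, a scheduler that solves one linear program per episode is within $2+\ln\ln n$ of optimal. The approximation threshold for this class is therefore $(1+o(1))\ln\ln n$. For arbitrary targets and any fixed horizon of at least two, it is $\Theta(\log\log n)$.

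## 1 Introduction

A *Markov decision process* (MDP) describes a system that is steered partly by a *scheduler* and partly by chance. The scheduler picks an action, possibly at random and with knowledge of the past, and the action determines the distribution of the next state. The basic planning question

> *"How quickly can a scheduler reach one target state?"*

is answered by a linear program. Exploration and inspection tasks lead to a different question:

> *"How quickly can a scheduler visit **every** target state?"*

It reduces to the first one if we record the visited targets in the state, but the resulting MDP is exponentially large. It is thus natural to ask for approximations.

Two special cases are well understood. Without chance, the question is a form of the asymmetric travelling salesman problem (ATSP), which has a constant-factor approximation [17]. Without choice, it asks for the cover time of a Markov chain. This can be estimated by sampling, and for reversible chains even deterministically within a constant factor [3].

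For MDPs, exact optimization is hard [7, 8, 14], and episodic models can be covered within logarithmic factors of the optimum [1]. To our knowledge, the only known hardness of approximation is the small constant inherited from ATSP [10]. In particular, it was open whether a constant factor is achievable. We show that it is not.

### Results

An MDP is *episodic* with horizon $H$ if it returns to its initial state after $H$ decisions. The *depth* of a target set is the largest number of targets that one episode can visit. For example, a set of terminal states has depth one.

**Approximating the cover time.** For targets of depth one, we analyze the scheduler that always maximizes the smallest visiting probability among the unvisited targets. Its approximation ratio is at most $2+\ln\ln n$. The analysis adapts a doubling argument from stochastic scheduling [2].

**Computational complexity.** Our main result is that this ratio is optimal, including the leading constant. The reduction starts from set cover and produces MDPs of horizon two. Table 1 collects the bounds.

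*Table 1: Approximability of the cover problem with $n$ states, for any $\varepsilon>0$.*

| Class | Achievable ratio | NP-hard ratio |
|---|---|---|
| episodic, any horizon, depth one | $2+\ln\ln n$ [Th. 5.3] | $(1-\varepsilon)\ln\ln n$ [Th. 6.1] |
| episodic, horizon at most $H$, where $H\ge2$ | $H(2+\ln\ln n)$ [Cor. 5.4] | $(1-\varepsilon)\ln\ln n$ [Th. 6.1] |
| arbitrary MDPs | not addressed here | $(1-\varepsilon)\ln\ln n$ [Cor. 6.9] |

### Contributions and Structure

We rule out constant-factor approximations for the cover problem and determine its exact threshold for targets of depth one. Section 2 illustrates the difficulty, and Sections 3 and 4 fix the definitions. Section 5 presents the algorithm and Section 6 the lower bound. Related work is discussed in Section 7. The longer proofs are given in full in the appendix.

## 2 Motivating Examples

The following informal examples introduce the ingredients of our proofs.

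### 2.1 Collecting Coupons With and Without Choice

Suppose that each episode ends in one of $k$ targets. If the scheduler selects the target, it needs $k$ episodes. If the target is uniformly random, it needs about $k\ln k$. In both cases, $k$ episodes suffice to visit each target once *in expectation*. A good lower bound must therefore use more than expected visit counts.

### 2.2 A Target Forgets How It Was Reached

To encode set cover, one might introduce an action for each set and let it lead through the states of its elements. This fails because an element is a single state. Once the process is there, its options do not depend on the set that led to it, so it can continue along a different set. Our reduction lets each episode visit at most one target. A scheduler can then mix the sets in arbitrary proportions, which suggests the tractable *fractional* set cover problem. We need a way to make such mixing expensive.

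### 2.3 Information Imposes an Order

Consider $N$ coupons and two actions. The *broad* action delivers each coupon at rate one. The *narrow* action delivers a coupon of the scheduler's choice at rate $\sqrt N$.

Using the broad action for time $\frac12\ln N$ leaves about $\sqrt N$ coupons. The narrow action then collects these in two time units with high probability. In the opposite order, the same amounts of time leave about $\sqrt N$ coupons uncollected.

Our reduction nests this effect over $\Theta(\log\log N)$ levels. A set that is used for long enough can serve the levels in the right order. Many sets that are each used briefly cannot do so for all targets.

## 3 Preliminaries: MDPs, Episodes, Flows

An *MDP* consists of a finite set $S$ of $n\ge3$ states, an initial state $s_0$, a nonempty finite set of actions for each state, and rational transition probabilities $\mathbf P(s,a,s')$. A *scheduler* maps each finite history to a distribution over the available actions.

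**Definition 3.1 (Episodic MDP).** An MDP is *episodic with horizon $H$* if every state is reachable from $s_0$ and $S$ is partitioned into layers $S_0=\{s_0\},S_1,\dots,S_H$ such that

1. all transitions from $S_h$ lead to $S_{h+1}$, for $h<H$, and
2. all transitions from $S_H$ lead to $s_0$.

An *episode* is a path through $S_0,\dots,S_H$.

**Definition 3.2 (Flow).** A *flow* assigns a number $z(s,a)\ge0$ to each state–action pair outside $S_H$. Its *inflow* at $s'$ is $\mathrm{in}_z(s')=\sum_{s,a}z(s,a)\mathbf P(s,a,s')$. We require $\sum_a z(s,a)=\mathrm{in}_z(s)$ for all $s\in S_1\cup\dots\cup S_{H-1}$. The *value* of $z$ is $\sum_a z(s_0,a)$.

We use the standard correspondence between schedulers and flows [5, 15]. Under any scheduler, and given any past, the probabilities of using the pairs $(s,a)$ in the next episode form a flow of value one. Conversely, let $z$ be a flow of value $t>0$. Choosing actions proportionally to $z$ visits each $s\ne s_0$ with probability $\mathrm{in}_z(s)/t$ per episode. Both statements follow by induction over the layers.

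## 4 Problem Statement: Approximating the Optimal Cover Time

For a nonempty set $T\subseteq S\setminus\{s_0\}$, let $K_T$ be the number of episodes until every state of $T$ has been visited.

> **Problem (Cover).** Given an episodic MDP and a target set $T$, determine
> $$\mathrm{OPT}(T)=\inf_\sigma\ \mathbb E^\sigma[K_T],$$
> where $\sigma$ ranges over all schedulers.

An algorithm *approximates* Cover *within* $\alpha$ if it outputs a number between $\mathrm{OPT}(T)$ and $\alpha\,\mathrm{OPT}(T)$.

A scheduler is *efficient* if a randomized algorithm computes its next action in time polynomial in the instance and the history. It has *ratio* $\alpha$ if $\mathbb E[K_T]\le\alpha\,\mathrm{OPT}(T)$.

## 5 Approximating the Cover Time

**Outline of this section.** We compare both the optimal scheduler and a greedy scheduler with a flow problem that has random demands. Until Corollary 5.4, we assume that $T$ has depth one.

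**Step 1: Price the demands.** For $x\in\mathbb R_{\ge0}^T$, let $\|x\|$ be the least value of a flow $z$ with $\mathrm{in}_z(v)\ge x_v$ for all $v\in T$. This is the coverage complexity of [1], and it is given by a linear program. The function $\|\cdot\|$ is finite, monotone, positively homogeneous and convex. We write $\mathbf 1_A$ for the indicator vector of $A\subseteq T$.

**Step 2: Draw the randomness in advance.** The *outcome* of an episode is the target it visits, or $\bot$ if there is none. For each $v\in T\cup\{\bot\}$, take an independent rate-one Poisson process on $[0,\infty)$ and a pointer that starts at $0$.

We generate a run of a given scheduler as follows. Before episode $i$, the history determines the distribution $p^i$ of its outcome. Move each pointer $v$ at speed $p^i_v$ until some pointer reaches a new point of its process. The index of that pointer is the outcome. Then draw the episode from its conditional distribution given this outcome. Let $w_i$ be the time for which the pointers moved.

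By memorylessness, before each episode the distances from the pointers to their next points are independent $\mathrm{Exp}(1)$ variables, given the past. Hence the outcome has law $p^i$, and $w_i$ is an $\mathrm{Exp}(1)$ variable independent of the outcome and the past. The run therefore has the correct distribution, and
$$L=\sum_{i\le K_T}w_i\qquad\text{satisfies}\qquad \mathbb E[L]=\mathbb E[K_T].$$
Let $\xi_v$ be the first point of the process of $v\in T$. The $\xi_v$ are independent $\mathrm{Exp}(1)$ variables, and $v$ is first visited when its pointer reaches $\xi_v$.

**Lemma 5.1.** $\mathrm{OPT}(T)\ge\mathbb E\|\xi\|\ge\|\mathbf 1_T\|$.

*Proof.* Consider a scheduler with $\mathbb E[K_T]<\infty$, and let $z^i$ be the flow of value one that describes episode $i$ given its past. The flow $\sum_{i\le K_T}w_iz^i$ has value $L$. Its inflow at $v$ is the final position of pointer $v$, which is at least $\xi_v$. Thus $L\ge\|\xi\|$. The second inequality is Jensen's. ∎

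**Example 5.2.** In Section 2.1, we have $\|x\|=\sum_vx_v$ with choice and $\|x\|=k\max_vx_v$ without. In both cases $\mathbb E\|\xi\|$ equals the optimum.

**Overall algorithm.** The *max–min scheduler* repeats the following while the set $A$ of unvisited targets is nonempty.

1. Compute an optimal flow $z$ for $\|\mathbf 1_A\|$.
2. Play one episode, choosing actions proportionally to $z$.

**Theorem 5.3 (Ratio and time complexity).** For targets of depth one, the max–min scheduler is efficient and satisfies
$$\mathbb E[K_T]\le(2+\ln\ln n)\,\mathbb E\|\xi\|\le(2+\ln\ln n)\,\mathrm{OPT}(T).$$

*Proof.* The scheduler solves one linear program of polynomial size per episode. Each episode visits a new target with probability at least $1/\|\mathbf 1_T\|$, so $L$ is almost surely finite.

For $t<L$, let $A(t)$ be the set of targets that are unvisited after the pointers have moved for time $t$. Put
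$$y(t)=\int_0^t\frac{ds}{\|\mathbf 1_{A(s)}\|}.$$
At time $s$, the pointer of every unvisited target has speed at least $1/\|\mathbf 1_{A(s)}\|$. Hence $A(t)\subseteq\{v:\xi_v>y(t)\}$, and
$$L=\int_0^L\|\mathbf 1_{A(t)}\|\,y'(t)\,dt\le\int_0^\infty\|\mathbf 1_{\{v:\xi_v>y\}}\|\,dy.$$
We bound the expectation of the last integrand in three ranges.

- For $y\le1$, it is at most $\|\mathbf 1_T\|$.
- For $1\le y\le\ln n$, it is at most $\mathbb E\|\xi\|/y$, since $\mathbf 1_{\{v:\xi_v>y\}}\le\xi/y$.
- For $y\ge\ln n$, it is at most $ne^{-y}\|\mathbf 1_T\|$, by a union bound.

Integrating gives $\mathbb E[L]\le2\|\mathbf 1_T\|+\ln\ln n\cdot\mathbb E\|\xi\|$. Lemma 5.1 completes the proof. ∎

**Corollary 5.4.** For targets of depth $d$, there is an efficient scheduler with ratio $d(2+\ln\ln n)$. In particular, horizon $H$ admits ratio $H(2+\ln\ln n)$.

*Proof.* Rank each target $v$ by the largest number of targets on an episode prefix that ends in $v$. Each of the $d$ rank classes has depth one. Cover the classes one after another, and use that $\mathrm{OPT}$ is monotone in the target set. ∎

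**Remark 5.5 (Estimating the value).** Since $\|\xi\|\le\|\mathbf 1_T\|\max_v\xi_v$, the second moment of $\|\xi\|$ is $O(\log^2n)\,(\mathbb E\|\xi\|)^2$. Rounding $\xi$ to accuracy $\varepsilon$ changes $\|\xi\|$ by at most $\varepsilon\|\mathbf 1_T\|$. Thus $\mathbb E\|\xi\|$ can be estimated to any fixed relative accuracy in randomized polynomial time, even if $\mathrm{OPT}(T)$ is exponentially large.

**Summary of Section 5.** Independent exponential demands give a lower bound on the optimum. For targets of depth one, the max–min scheduler comes within a factor $2+\ln\ln n$ of this bound.

## 6 Complexity of Approximating the Cover Time

**Theorem 6.1.** Let $0<\varepsilon<1$. It is NP-hard to approximate Cover within $(1-\varepsilon)\ln\ln n$. This holds for horizon two, in each of the following special cases:

- (a) all targets lie in the last layer;
- (b) all states other than $s_0$ are targets.

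Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient scheduler achieves this ratio in either case.

**Outline of this section.** Section 6.1 constructs an MDP from a set cover instance. Section 6.2 turns a small cover into a fast scheduler, and Section 6.3 turns a fast run into a small cover.

A set cover instance consists of a universe $U$ and a family $\mathcal F$ of subsets whose union is $U$. Let $m=|U|+|\mathcal F|$, and let $\tau$ be the least number of sets that cover $U$. We use two published results.

**Theorem 6.2 (Dinur and Steurer [4], building on [6, 13]).** For every $\delta>0$, given a set cover instance and an integer $\kappa$, it is NP-hard to distinguish $\tau\le\kappa$ from $\tau>(1-\delta)\kappa\ln m$.

**Theorem 6.3 (Lovász [12]).** Suppose the sets have nonnegative weights of total $w$, and each element of $U'\subseteq U$ lies in sets of total weight at least one. Then $U'$ can be covered by at most $(1+\ln m)\,w$ sets.

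Fix an integer $D\ge20/\varepsilon$ and put $\delta=1/D$. Throughout, $m$ is sufficiently large in terms of $D$; smaller instances can be solved directly.

### 6.1 Constructing the MDP

**Step 1: Choose the levels.** Define integers by $h_0=0$ and
$$f_k=h_k+D^3,\qquad g_k=\lfloor\delta f_k\rfloor,\qquad h_{k+1}=h_k+g_k.$$
Let $r$ be the least positive integer with $g_{r-1}\ge4D\log_2m$, and put $N=2^{h_r}$.

For $0\le k<r$, divide $\{1,\dots,N\}$ into consecutive *blocks of level $k$*, each of size $2^{h_k}$. Blocks of level $0$ are singletons. A block of level $k\ge1$ consists of $2^{g_{k-1}}$ blocks of level $k-1$, its *children*.

**Lemma 6.4.** The parameters satisfy:

- (i) $D^2\le g_k\le g_{k+1}\le2g_k$ and $f_{k+1}\le(1+\delta)f_k$;
- (ii) $m^{4D}\le2^{g_{r-1}}\le N\le m^{5D^2}$;
- (iii) $\delta(r-1)\ge(1-\delta)\ln\ln m$ and $r=O_D(\log\log m)$.

*Proof.* For (i), note that $f_k\ge D^3$, that $f_{k+1}=f_k+g_k$, and that $g_{k+1}\le g_k+1+\delta g_k$.

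The lower bounds in (ii) hold by definition. Minimality of $r$ gives $f_{r-2}\le D(4D\log_2m+1)$. Hence $h_r\le f_r\le(1+\delta)^2f_{r-2}\le5D^2\log_2m$.

The first part of (iii) follows from $\ln m\le f_{r-1}\le D^3e^{\delta(r-1)}$. The second follows from $f_{k+1}\ge(1+\delta/2)f_k$ and the bound on $f_r$. ∎

**Step 2: Choose the offsets.** Let $q$ be a prime with $Dr\le q\le2Dr$. Identify the sets $F\in\mathcal F$ with distinct vectors in $\mathbb Z_q^{\lceil\log_qm\rceil}$. Let $\mathcal O$ be the family of all affine maps from this space to $\mathbb Z_q$. Then $|\mathcal O|\le q^2m$. For a uniformly random $o\in\mathcal O$, the *offsets* $o(F)$ are uniform and pairwise independent.

A *type* is a pair $(u,o)\in U\times\mathcal O$. There are at most $m^3$ types.

A *mode* is a pair $(F,t)\in\mathcal F\times\mathbb Z_q$. It *activates* level $k\in\{0,\dots,r-1\}$ of type $(u,o)$ if
$$u\in F\qquad\text{and}\qquad t\equiv o(F)+k\pmod q.$$
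Since $r\le q$, a mode activates at most one level of each type.

**Step 3: Define the states and transitions.** Each type has $N$ *coupons*, grouped into blocks as in Step 1. It also has one *station* for each of its blocks. The layers are
$$S_0=\{s_0\},\qquad S_1=\{\text{stations}\}\cup\{\bot_1\},\qquad S_2=\{\text{coupons}\}\cup\{\bot_2\}.$$
Put $W=2D^2m^3N$. The transitions are as follows.

- The actions at $s_0$ are the modes. If a mode activates level $k$ of a type, it leads to each level-$k$ station of that type with probability $g_k/W$. The remaining probability leads to $\bot_1$.
- At a station, the scheduler selects a coupon of the corresponding block. The process moves to that coupon with probability $1/N$ and to $\bot_2$ otherwise.
- The state $\bot_1$ leads to $\bot_2$, and all states of $S_2$ lead to $s_0$.

A type has $N2^{-h_k}$ stations of level $k$, and $g_k2^{-h_k}\le(D^2+h_k)2^{-h_k}\le D^2$. So each mode gives the stations total probability at most $1/2$, and the MDP is well defined. Every state is reachable. By Lemma 6.4, the construction takes polynomial time and $n=m^{O(D^2)}$. In particular,
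$$\ln\ln n\le(1+\delta)\ln\ln m.\tag{6.1}$$

We measure time in units of $\Lambda=WN$ episodes. In these units, each active station of level $k$ delivers coupons at rate $g_k$. Finally, put $\Gamma=q\Lambda\ln2$.

### 6.2 From Covers to Schedulers

**Lemma 6.5.** Some scheduler visits all states within at most $(1+7\delta)\Gamma\tau$ episodes in expectation.

*Proof (Sketch).* For each set $F$ of an optimal cover, the scheduler runs through the modes $(F,0),(F,1),\dots$ and spends slightly more than $\ln2$ time units on each. Every type $(u,o)$ with $u\in F$ then sees its levels in increasing order. Each level leaves few enough coupons for the next one to handle. See Appendix A.1 for the full proof. ∎

### 6.3 From Schedulers to Covers

Let $K$ be the number of episodes until all coupons have been visited. We let episode $i$ occupy the time interval $((i-1)/\Lambda,\,i/\Lambda]$. For a type, a level and a time interval $I$, the *dose* is the amount of time in $I$ during which the chosen mode activates that level of that type.

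**Step 1: Every type needs many doses in succession.** For $1\le\ell\le r-1$, *phase $\ell$* of a type consists of the episodes that begin with $Z$ unvisited coupons of this type, where
$$N2^{-h_\ell}<Z\le N2^{-h_{\ell-1}}.$$
The phases of a type are disjoint time intervals.

**Lemma 6.6.** Under every scheduler, the following holds with probability at least $1-\delta$. If $K<\infty$, then in every phase of every type, some level of that type receives a dose of at least $(1-3\delta)\delta\ln2$.

*Proof (Sketch).* In phase $\ell$, the quantity $\ln Z$ must fall by $g_{\ell-1}\ln2$. Levels above $\ell$ have too few stations to contribute much. The rates of the other levels add up to about $g_{\ell-1}/\delta$. A martingale bound controls the deviations for all types at once. See Appendix A.2 for the full proof. ∎

**Step 2: Briefly used sets spread their doses evenly.** Fix a run with $K<\infty$ and consider the time interval $(0,K/\Lambda]$. For a subinterval $I$, let $x_F(I)$ be the time in $I$ spent in the modes $(F,\cdot)$, and let
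$$x^u(I)=\sum_{F\ni u}x_F(I).$$
We omit $I$ when it is the whole interval. Put $\gamma=\delta^2/8$ and $\eta=\gamma^3/(2r^3)$. Call a set $F$ *heavy* if $x_F>\eta$.

**Lemma 6.7.** Suppose that $u$ lies in no heavy set and that $x^u\le qr$. Then there is an $o\in\mathcal O$ such that, in every interval $I$, every level of type $(u,o)$ receives a dose of at most $x^u(I)/q+4\gamma$.

*Proof.* Let $x_{F,t}(I)$ be the time in $I$ spent in mode $(F,t)$, and choose $o\in\mathcal O$ uniformly. The run is fixed, so $o$ is the only source of randomness. The dose of level $k$ is
$$\Delta_k(I)=\sum_{F\ni u}x_{F,\,o(F)+k}(I).$$
Its mean is $x^u(I)/q\le r$. The summands are pairwise independent and lie in $[0,\eta]$, so its variance is at most $\eta r$.

Let $J=r/\gamma$, which is an integer. Choose times $0=t_0\le\dots\le t_J=K/\Lambda$ with $x^u((t_{j-1},t_j])\le\gamma q$ for all $j$. By Chebyshev's inequality, the probability that
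$$\big|\Delta_k((0,t_j])-x^u((0,t_j])/q\big|>\gamma$$
for some $j$ and $k$ is at most $Jr\cdot\eta r/\gamma^2=1/2$. Fix an $o$ for which this does not happen.

Given $I$, enlarge it to the nearest grid points. This adds at most $2\gamma$ to $x^u(I)/q$. The deviations at the two grid points add at most another $2\gamma$. ∎

**Step 3: Extract a cover.**

**Lemma 6.8.** Under every scheduler, with probability at least $1-\delta$,
$$K\ \ge\ (1-6\delta)\,\Gamma\tau\,\frac{\ln\ln m}{\ln m}.$$

*Proof.* Consider a run with $K<\infty$ that has the property of Lemma 6.6. Put
$$\Theta=(1-4\delta)\,\delta(r-1)\,q\ln2.$$
We claim that $x^u\ge\Theta$ for every element $u$ that lies in no heavy set.

This is clear if $x^u>qr$. Otherwise, take $o$ from Lemma 6.7. Although $o$ depends on the run, Lemma 6.6 applies to $(u,o)$ because it holds for all types simultaneously. Each phase $I$ of this type therefore satisfies
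$$x^u(I)/q\ \ge\ (1-3\delta)\delta\ln2-4\gamma\ \ge\ (1-4\delta)\delta\ln2.$$
Summing over the $r-1$ phases proves the claim.

Since $\sum_Fx_F=K/\Lambda$, there are at most $K/(\Lambda\eta)$ heavy sets. By the claim, Theorem 6.3 applies to the remaining elements with weights $x_F/\Theta$. Hence
$$\tau\ \le\ \frac K{\Lambda\Theta}\Big(\frac\Theta\eta+1+\ln m\Big)\ \le\ (1+\delta)\,\frac{K\ln m}{\Lambda\Theta},$$
where we used $\Theta/\eta=O_D(r^5)=o(\ln m)$.

Lemma 6.4(iii) gives $\Lambda\Theta\ge(1-4\delta)(1-\delta)\Gamma\ln\ln m$. The lemma follows from $(1-4\delta)(1-\delta)/(1+\delta)\ge1-6\delta$. ∎

**Overall reduction.**

*Proof of Theorem 6.1.* Take an instance from Theorem 6.2, where we may assume $1\le\kappa\le m$, and construct the MDP. Let $T$ be the set of coupons in case (a), and $S\setminus\{s_0\}$ in case (b). In both cases $K_T\ge K$. Put
$$R=(1-7\delta)\,\Gamma\kappa\ln\ln m.$$

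If $\tau>(1-\delta)\kappa\ln m$, then Lemma 6.8 shows that every scheduler satisfies
$$\mathbb E[\min(K_T,R)]\ge(1-\delta)R.\tag{6.2}$$

If $\tau\le\kappa$, then Lemma 6.5, inequality (6.1) and $\varepsilon\ge20\delta$ give
$$(1-\varepsilon)\ln\ln n\cdot\mathrm{OPT}(T)\ \le\ \frac{(1-20\delta)(1+\delta)(1+7\delta)}{1-7\delta}\,R\ \le\ (1-2\delta)R.\tag{6.3}$$
An approximation within $(1-\varepsilon)\ln\ln n$ thus distinguishes the two cases.

Now suppose that an efficient scheduler has this ratio. Since $R$ is polynomial in $m$, we can sample $\min(K_T,R)$ in polynomial time by simulation. By (6.2) and (6.3), the means in the two cases differ by at least $\delta R$. So $O(D^2)$ samples distinguish the cases with bounded error, and $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

**Corollary 6.9.** For MDPs with a strongly connected transition graph, the minimal expected number of *steps* needed to visit all states is NP-hard to approximate within $(1-\varepsilon)\ln\ln n$.

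*Proof.* The constructed MDP is strongly connected. In case (b), the number of steps lies between $3K_T-2$ and $3K_T$. The difference is negligible compared with the gap $\delta R$ between (6.2) and (6.3). ∎

**Summary of Section 6.** A scheduler that follows a cover pays about $\Gamma$ episodes per set. A scheduler that spreads its time over many sets loses the order of the levels for some type, which costs a factor of about $\ln\ln n$. Deciding whether this loss can be avoided is NP-hard.

## 7 Related Work

**Controlled cover times.** Nawaz and Ornik [14] study the problem of Corollary 6.9 for arbitrary target sets. They derive NP-hardness from the Hamiltonian path problem and give an exponential exact algorithm and a heuristic. For random walks with partial control, optimal covering is NP-hard [7], and for time-biased walks on directed graphs it is PSPACE-complete [8]. These results concern exact optimization.

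**Exploration in episodic MDPs.** Al-Marjani, Tirinzoni and Kaufmann [1] introduce *active coverage*, where each state–action pair must be sampled a prescribed number of times. They prove the flow lower bound $\|\mathbf 1_T\|$ in this more general setting. They match it up to logarithmic factors, plus the cost of learning an unknown model. Our instances are special cases with a known model and demands in $\{0,1\}$. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient exploration algorithm is within a constant factor of the best scheduler on every instance.

Rohwedder and Zenklusen [16] give approximation algorithms for maximizing submodular rewards in MDPs. Such rewards can identify several states with one goal, which is not possible in our setting (Section 2.2).

**Stochastic scheduling.** The closest precedent for Section 5 is the $O(\log\log n)$-approximation of Crutchfield et al. [2] for unreliable or exponential jobs on unrelated machines. Both the use of hidden job sizes and the argument that doubling them costs $O(\log\log n)$ rounds appear there. Section 5 is a continuous version of their argument for flows in an MDP. The matching lower bound is the main contribution of this paper.

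**Covering under order constraints.** Jiang and Li [9] showed that shortest common supersequences are hard to approximate. In that problem the order constraints are part of the input, whereas ours arise from what the scheduler has observed. Random offsets are a classical way to spread load evenly in packet routing [11]. We use the same effect against the scheduler. The leading constant in Theorem 6.1 relies on the tight hardness of set cover [4, 6, 13].

## 8 Conclusion and Future Work

We have established the following.

1. The optimal cover time of an MDP has no constant-factor approximation unless P = NP.
2. For episodic MDPs and targets of depth one, the best ratio of an efficient scheduler is $(1+o(1))\ln\ln n$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
3. Under the same assumption, the best ratio for arbitrary targets and any fixed horizon bound $H\ge2$ is $\Theta(\log\log n)$.

**Future Work.** We do not prove a matching upper bound for targets of unbounded depth or for non-episodic MDPs. An $O(\log\log n)$-approximation for all MDPs would have to handle ATSP and random dynamics together. Our reduction also needs two decisions per episode, so the approximability for horizon one remains open.

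## A Proofs for Section 6

### A.1 Proof of Lemma 6.5

Fix a cover with $\tau$ sets and put $\lambda=(1+4\delta)\ln2$. A *cycle* processes the sets of the cover one after another. For a set $F$, it consists of *slots* $t=0,\dots,q+r-2$. Slot $t$ uses the mode $(F,t\bmod q)$ for an independent $\mathrm{Poisson}(\lambda\Lambda)$ number of episodes. At every station, the scheduler selects an unvisited coupon if the block contains one.

**Claim 1.** *For a fixed type, a cycle leaves one of its coupons unvisited with probability at most $m^{-4}$.*

Let the type be $(u,o)$. Choose a set $F\ni u$ from the cover, and represent $o(F)$ in $\{0,\dots,q-1\}$. Slot $o(F)+k$ of $F$ activates level $k$.

For a block $B$ of level $k$, let $P_B$ count the episodes of this slot that pass through the station of $B$ and end in a coupon. The probability of ending in a coupon does not depend on which coupon is selected. By Poisson splitting, the $P_B$ are independent Poisson variables with means $\lambda g_k$.

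Define recursively
$$Y_B=\begin{cases}1&\text{if }k=0,\\ \sum_{B'\text{ child of }B}X_{B'}&\text{if }k\ge1,\end{cases}\qquad X_B=\max(Y_B-P_B,\,0).$$
Each episode counted by $P_B$ visits a new coupon of $B$, unless none is left. By induction on $k$, at most $X_B$ coupons of $B$ are unvisited after slot $o(F)+k$.

Let $\varphi_k=\mathbb E[D^{X_B}]-1$ for a block $B$ of level $k$. We show by induction that
$$\varphi_k\le2^{-(1+\delta)g_k}.\tag{A.1}$$

First, $\mathbb E[D^{Y_B}]\le D$. This is immediate for $k=0$. For $k\ge1$, the variables of the children are independent, so the induction hypothesis gives
$$\mathbb E[D^{Y_B}]=(1+\varphi_{k-1})^{2^{g_{k-1}}}\le e\le D.$$

Next, $D^{X_B}-1\le D^{Y_B-P_B}$, and $P_B$ is independent of $Y_B$. Hence
$$\varphi_k\le D\,\mathbb E[D^{-P_B}]=D\,e^{-(1-\delta)\lambda g_k}\le D\,2^{-(1+2\delta)g_k}.$$
Since $2^{\delta g_k}\ge2^D\ge D$, this proves (A.1).

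The type has $2^{g_{r-1}}$ blocks of level $r-1$. Each has $X_B\ge1$ with probability at most $\varphi_{r-1}$. The failure probability is thus at most $2^{-\delta g_{r-1}}\le m^{-4}$.

**Claim 2.** *Whatever happened before a cycle, all states have been visited at its end with probability at least $1-\delta$.*

The proof of Claim 1 does not depend on which coupons were visited earlier. So some coupon is missed with probability at most $m^3\cdot m^{-4}$.

There are at most $2m^3N$ stations. In its slot, a station of level $k$ is visited a Poisson number of times with mean $\lambda g_kN\ge N$. In any slot, the number of visits to $\bot_1$ is Poisson with mean at least $\lambda\Lambda/2\ge N$, and $\bot_1$ is followed by $\bot_2$. The total failure probability is at most
$$1/m+(2m^3N+1)e^{-N}\le\delta.$$

The scheduler repeats cycles until all states have been visited. The expected number of cycles is at most $1/(1-\delta)$. Given the past, each cycle has expected length at most $\tau(q+r)\lambda\Lambda$. Since $r\le\delta q$ and $\delta\le1/20$, the expected number of episodes is at most
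$$\frac{(1+\delta)(1+4\delta)}{1-\delta}\,\Gamma\tau\le(1+7\delta)\Gamma\tau.\qquad∎$$

### A.2 Proof of Lemma 6.6

Fix a scheduler, a type and a phase $\ell$. We use the following notation for episode $i$:

- $Z_i$ is the number of unvisited coupons of the type before the episode;
- $C_i\in\{0,1\}$ indicates that the episode visits one of them;
- $p_i$ is the conditional expectation of $C_i$, given the earlier episodes and the mode chosen in episode $i$.

All sums over $i$ range over the episodes of phase $\ell$. Whether $i$ belongs to the phase is determined by $Z_i$. Put $a=N2^{-h_\ell}$ and $b=N2^{-h_{\ell-1}}$. Since $\ell\le r-1$, we have $a\ge2^{g_{r-1}}\ge m^{4D}$.

**Bounding the deviations.** Consider
$$M=\sum_i\frac{C_i-p_i}{Z_i}.$$
The summands are martingale differences. The counter $Z_i$ leaves each value at most once, so the sum of their variances is at most
$$\mathbb E\sum_i\frac{p_i}{Z_i^2}=\mathbb E\sum_i\frac{C_i}{Z_i^2}\le\sum_{z>a}\frac1{z^2}\le\frac1a.$$
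The series for $M$ therefore converges almost surely and in $L^2$. Chebyshev's inequality gives $\Pr(M>\ln2)\le3m^{-4D}$.

There are at most $m^3r$ pairs of a type and a phase. With probability at least $1-\delta$, we thus have $M\le\ln2$ for all of them. From now on, consider such a run with $K<\infty$.

**The progress that is needed.** The counter decreases by at most one per episode and leaves each of the values $a+1,\dots,b$ exactly once. Hence
$$\sum_i\frac{p_i}{Z_i}\ \ge\ \sum_{z=a+1}^b\frac1z-\ln2\ \ge\ \ln\frac b{2a}-\ln2\ =\ (g_{\ell-1}-2)\ln2.\tag{A.2}$$

**The progress that is possible.** If the mode of episode $i$ activates no level of the type, then $p_i=0$. Suppose it activates level $k$. At most $\min(Z_i,N2^{-h_k})$ blocks of that level contain an unvisited coupon. Each of them delivers a coupon with probability $g_k/\Lambda$. Since $Z_i>a$,
$$\frac{p_i}{Z_i}\le\frac{c_k}\Lambda,\qquad\text{where }c_k=g_k\min(1,2^{h_\ell-h_k}).$$
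Writing $\Delta_k$ for the dose of level $k$ in this phase, we obtain
$$\sum_i\frac{p_i}{Z_i}\ \le\ \sum_kc_k\Delta_k\ \le\ \Big(\sum_kc_k\Big)\max_k\Delta_k.\tag{A.3}$$

The terms $c_k$ with $k\le\ell$ add up to $h_{\ell+1}$. For $k>\ell$, we have $h_k-h_\ell\ge g_{k-1}+(k-\ell-1)$, and $g_k\le2g_{k-1}\le2^{g_{k-1}}$. So $c_k\le2^{-(k-\ell-1)}$, and
$$\sum_kc_k\le h_{\ell+1}+2\le f_{\ell+1}\le(1+\delta)^2f_{\ell-1}.$$

On the other hand, $\delta f_{\ell-1}\ge D^2$ gives
$$g_{\ell-1}-2\ge\delta f_{\ell-1}-3\ge(1-3\delta^2)\,\delta f_{\ell-1}.$$
Combining these two estimates with (A.2) and (A.3) yields
$$\max_k\Delta_k\ \ge\ \frac{1-3\delta^2}{(1+\delta)^2}\,\delta\ln2\ \ge\ (1-3\delta)\,\delta\ln2.\qquad∎$$
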